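\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Deep Holes of Projective Reed-Solomon Codes\\ of Dimension at Least $(2+o(1))\log_2 q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Wan and Kaipa showed that three explicit families contain all deep holes of the projective Reed-Solomon code of length $q+1$ and redundancy four. Fan recently classified the deep holes for large $q$ in all dimensions $k\geq 7.5\log q$. We prove that the three families are complete whenever $2\log_2q+C\log\log q\leq k\leq q-11$, where $C$ is an absolute constant. This lowers the coefficient of $\log q$ from $7.5$ to $2/\log 2=2.885\ldots$. More generally, for each fixed $t$ and for $t\log_2q+C_t\log\log q\leq k\leq q+3-7t$, we determine all words that agree with no codeword in $k+t$ coordinates, and we find their exact error distances. The proof works in every characteristic and uses no machine computation. Its main tool is a sieve for pairs of polynomials. The classification in smaller dimensions remains open.
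\end{abstract}
\IEEEpeerreviewmaketitle

\section{Introduction}\label{sec:intro}
Let $\F=\{\alpha_1,\dots,\alpha_q\}$ be the field with $q$ elements. For a linear code $\mathcal C\subset\F^n$ and a word $u\in\F^n$, the \emph{error distance} $d(u,\mathcal C)$ is the least Hamming distance from $u$ to a codeword. Its largest value is the \emph{covering radius} $\rho(\mathcal C)$, and a word at this distance is a \emph{deep hole}. Adding a codeword to $u$, or multiplying $u$ by a nonzero scalar, does not change the error distance. Words related in this way are said to be in the same \emph{class}.

Put $\bP=\F\cup\{\infty\}$, and let $V_d$ be the space of polynomials over $\F$ of degree at most $d$. For $f\in V_d$, the value $f(\infty)$ means the coefficient of $X^d$.
\begin{definition}
The projective Reed-Solomon code of dimension $k\leq q+1$ is
\[ PRS(k)=\{(f(\alpha_1),\dots,f(\alpha_q),f(\infty)) : f\in V_{k-1}\}. \]
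Its redundancy is $r=q+1-k$. We write $d(u)$ for $d(u,PRS(k))$.
\end{definition}
This paper concerns the following problem.
\begin{prob}\label{prob}
Find all deep holes of $PRS(k)$.
\end{prob}
Kaipa \cite{Kaipa} solved it for $r\leq3$. Zhang, Wan and Kaipa solved it for $r=4$, using three families of which the first goes back to \cite{ZW}.
\begin{thm}[\cite{ZWK}]\label{thm:ZWK}
Let $2\leq k\leq q-3$ and assume $\rho(PRS(k))=q-k$. The following words represent $q(q+1)^2/2$ different classes of deep holes.
\begin{enumerate}
\item The words with $u(x)=x^k$ on $\F$ and $u(\infty)$ arbitrary.
\item For $\alpha\in\F$, the words with $u(x)=1/(x-\alpha)$ on $\F\setminus\{\alpha\}$, $u(\infty)=0$ and $u(\alpha)$ arbitrary.
\item The words with $u(x)=g(x)/b(x)$ on $\F$ and $u(\infty)=0$, where $b$ is a monic irreducible quadratic and $g$ is monic of degree at most $1$.
\end{enumerate}
For $k=q-3$ there are no other classes of deep holes.
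\end{thm}
We call these classes \emph{standard}. There has been much progress since. The corresponding problem for Reed-Solomon codes of length $q$, raised by Cheng and Murray \cite{CM}, was settled by Chen and Huang \cite{CH} for $q>19683$ (up to the classification of hyperovals when $k=2$), and by Fang \cite{Fang} for $3\leq k\leq q/2$ over every field. In particular, for $q>19683$ and $2\leq k\leq q-2$ one has $\rho(PRS(k))=q-k$, unless $q$ is even and $k\in\{2,q-2\}$ \cite{CH}. The strongest results on Problem \ref{prob} that we know are those of Fan \cite{Fan}. They classify the deep holes for $5\leq r\leq12$, and for all $r\geq8$ provided that
\[ q\geq10^9,\ \ k\geq 9\log q \qquad\text{or}\qquad q\geq6\cdot10^{11},\ \ k\geq\tfrac{15}2\log q. \]
Here and below, $\log$ is the natural logarithm. Our first result extends the range of dimensions.
\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, if
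\[ 2\log_2q+C\log\log q\leq k\leq q-11, \]
then $\rho(PRS(k))=q-k$ and the deep holes of $PRS(k)$ are exactly the words in the $q(q+1)^2/2$ standard classes.
\end{thm}
The redundancies $r\leq 11$ left out here are covered by \cite{Kaipa}, \cite{ZWK} and \cite{Fan}. Thus, for large $q$, the dimensions in which Problem \ref{prob} is open shrink from $k<7.5\log q$ to $k<(2.885\ldots+o(1))\log q$. The constant $C$ is effective but has not been optimized, and for fields of moderate size the explicit bounds of \cite{Fan} are better. One would like an absolute constant in place of the lower bound on $k$. We do not prove this; see \S\ref{sec:conclusion}.

Our second result describes the words just below the deep holes as well. To state it, we regard words as functions on $\bP$ and multiply them coordinatewise.
\begin{definition}
The \emph{rank} of a word $u$ is the least $a\geq0$ such that $bu\in PRS(k+a)$ for some nonzero $b\in V_a$. Such a $b$ is an \emph{annihilator} of $u$.
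\end{definition}
The rank is at most $r$. In classical terms it is the least degree of a binary form apolar to the syndrome of $u$, an invariant which is also used in \cite{Fan}.
\begin{thm}\label{thm:general}
For each integer $t\geq1$ there is a constant $C_t$ such that the following holds whenever
\begin{equation}\label{eq:range}
 t\log_2q+C_t\log\log q\leq k\leq q+3-7t.
\end{equation}
\begin{enumerate}
\item Every word of rank greater than $t$ agrees with a codeword of $PRS(k)$ in at least $k+t$ coordinates.
\item A word $u$ satisfies $d(u)>r-t$ if and only if it has rank $a$ with $2\leq a\leq t$ and has an annihilator with fewer than $a$ distinct roots in $\bP$. In that case $d(u)=r+1-a$.
\end{enumerate}
\end{thm}
Theorem \ref{thm:main} comes from the case $t=2$. For $t\geq3$ we know of no earlier classification of this kind. The error distance estimates in \cite{LW} and \cite{GL} require the word to be given by a polynomial of restricted degree, whereas Theorem \ref{thm:general} applies to all words.

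The main case of the proof is that of small $k$. We shorten a word $u$ at a variable set of about $k/2$ coordinates. Many of the shortened words coincide on a fixed set $Y$. If $u$ is far from the code, the subsets of $Y$ impose up to about $2^k$ conditions on any $3t$ further values of these words. Each condition excludes a proportion $q^{-t}$ of the possible values, so together they exclude nearly all values once $2^k$ is somewhat larger than $q^t$. A sieve then shows that the shortened words can be confined in this way only if $u$ is close to a rational function of small degree. That case is handled by character sums.

Passing from one exceptional word to many derived words, and bounding how many can survive on a small set, is a strategy used in \cite{CH} for codes of length $q$. Reduction to small redundancy goes back to Seroussi and Roth \cite{SR}. The sieve combines interpolation as in Sudan's algorithm \cite{Sudan}, the method of Bombieri and Pila \cite{BP} in the local form of Heath-Brown \cite{HB}, and Gallagher's larger sieve \cite{Gal}. It is modelled on the theorems of Helfgott and Venkatesh \cite{HV} and Walsh \cite{Walsh} on ill-distributed sets; see \cite{Paredes} for global fields. We prove the version we need in full.

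In \S\ref{sec:rank} we collect the properties of the rank, and treat words of small rank and codes of large dimension. The sieve is proved in \S\ref{sec:sieve} and applied to codes of small dimension in \S\ref{sec:small}. Theorems \ref{thm:main} and \ref{thm:general} are deduced in \S\ref{sec:complete}.

\section{Projective Reed-Solomon Codes and the Rank of a Word}\label{sec:rank}
We identify $V_d$ with the binary forms of degree $d$, a point $x\in\F$ with the vector $(1,x)$, and $\infty$ with $(0,1)$. For $S\subset\bP$, let $h_S\in V_{|S|}$ be the product of linear forms vanishing at the points of $S$. For $S\subset\F$ we take $h_S=\prod_{x\in S}(X-x)$.

A word extends uniquely to a function on $\F^2\setminus\{0\}$ that is homogeneous of degree $k-1$. So $GL_2(\F)$ acts by substitution on words and on forms, compatibly with products. This action preserves error distance and rank, and it lets us move any point of $\bP$ to $\infty$.

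\subsection{Rank and error distance}
The dual of $PRS(k)$ is $PRS(q+1-k)$ for $1\leq k\leq q$ (see \cite[\S II]{ZWK}). Hence the syndrome of $u$ is the linear functional
\[ \lambda_u:V_{r-1}\to\F,\qquad \lambda_u(f)=\sum_{x\in\bP}u(x)f(x), \]
and classes of non-codewords correspond to nonzero functionals up to scalars.

\begin{lem}\label{lem:basic}
Let $u$ be a word.
\begin{enumerate}
\item For $a<r$ and $b\in V_a$, we have $bu\in PRS(k+a)$ if and only if $\lambda_u(bV_{r-1-a})=0$.
\item For $T\subset\bP$ with $|T|\leq r$, we have $h_Tu\in PRS(k+|T|)$ if and only if $u$ agrees with a codeword outside $T$.
\item Let $u$ have rank $a$ and annihilator $b$. Then $a\leq d(u)$. If $b$ has $a$ distinct roots in $\bP$, then $d(u)=a$. Otherwise $d(u)\geq r+1-a$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Part 1) is the duality between $PRS(k+a)$ and $PRS(r-a)$. For 2), suppose $h_Tu=N$ on $\bP$ with $N\in V_{k-1+|T|}$. Then $N$ vanishes on $T$, so $N=h_Tf$ with $f\in V_{k-1}$, and $u=f$ outside $T$. The converse is clear.

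The first two assertions of 3) follow from 2). For the last, write $bu=N$ with $N\in V_{k-1+a}$, and let $f\in V_{k-1}$. If $N=bf$, then $u=f$ outside the roots of $b$, so $d(u)<a$, which is impossible. Hence $N-bf\neq0$. It vanishes wherever $u=f$, so there are at most $k-1+a$ such points.
\end{IEEEproof}\medskip

We shall use the following consequence of 1) and 2):
\begin{equation}\label{eq:criterion}
 |T|=r-t\ \text{ and }\ \lambda_u(h_TV_{t-1})=0\quad\Longrightarrow\quad d(u)\leq r-t.
\end{equation}
For the rest of \S\ref{sec:rank} and in \S\ref{sec:small}, the integer $t\geq1$ is fixed and $q$ is sufficiently large in terms of $t$. Implied constants depend only on $t$.

\subsection{Two consequences of character sums}
For a polynomial $b$ of degree $a\geq1$ put $\cA_b=\F[X]/(b)$. Let $\tau(y)$ be the coefficient of $X^{a-1}$ in the reduced representative of $y\in\cA_b$. If this representative is nonzero of degree $e$, then $\tau(X^{a-1-e}y)\neq0$. So the pairing $(y,z)\mapsto\tau(yz)$ is nondegenerate, and for $a>t$,
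\begin{equation}\label{eq:tau}
 \tau(gy)=0\ \text{ for all }g\in V_{t-1}\quad\Longleftrightarrow\quad \deg y\leq a-t-1.
\end{equation}

\begin{lem}\label{lem:bilinear}
Let $\beta_g$, $g\in V_{t-1}$, be bilinear forms on $\F^\nu$ that depend linearly on $g$ and have rank at least $\kappa$ for $g\neq0$. If $\cS_1,\cS_2\subset\F^\nu$ and $|\cS_1||\cS_2|\geq q^{2\nu+2t-\kappa}$, then some $(y,z)\in\cS_1\times\cS_2$ satisfies $\beta_g(y,z)=0$ for all $g$.
\end{lem}
\begin{IEEEproof}
Let $\psi$ be a nontrivial additive character and put $\Sigma_g=\sum_{y\in\cS_1,z\in\cS_2}\psi(\beta_g(y,z))$. The number of such pairs is $q^{-t}\sum_g\Sigma_g$. For $g\neq0$, the Cauchy-Schwarz inequality and orthogonality give
\[ |\Sigma_g|^2\leq|\cS_1|\sum_{y\in\F^\nu}\Big|\sum_{z\in\cS_2}\psi(\beta_g(y,z))\Big|^2\leq|\cS_1||\cS_2|\,q^{2\nu-\kappa}. \]
Thus $|\Sigma_g|\leq q^{-t}\Sigma_0$ for each of the $q^t-1$ nonzero $g$, and the number of pairs is positive.
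\end{IEEEproof}\medskip

The next lemma uses Weil's bound in the following form \cite[Theorem 2.1]{Wan}. If $D$ is the set of non-roots of $b$ in $\F$ and $\chi$ is a nontrivial character of $\cA_b^\times$, then
\begin{equation}\label{eq:weil}
 \Big|\sum_{x\in D}\chi(X-x)\Big|\leq(a-1)\sqrt q.
\end{equation}

\begin{lem}\label{lem:products}
Let $2\leq a<3t$, $s=2a-1$ and $s\leq n\leq|D|-s$. Then every element of $G=\cA_b^\times/\F^\times$ is represented by $h_T$ for some $n$-subset $T\subset D$.
\end{lem}
\begin{IEEEproof}
We have $q^{a-1}/2\leq|G|\leq2q^{a-1}$. By \eqref{eq:weil}, for $1\leq\nu\leq s$ and $\gamma\in G$, the equation $\prod_{i=1}^\nu(X-x_i)=\gamma$ has $|D|^\nu/|G|+O(q^{\nu/2})$ solutions in $D^\nu$. We apply this with $\nu=s$, $s-1$ and $s-2$. For $\nu=s$ there are at least $q^a/3$ solutions. Of these, $O(q^{a-1})$ contain any given point, and $O(q^{a-1/2})$ have a repeated entry. A greedy choice therefore gives $cq$ disjoint $s$-subsets representing $\gamma$, where $c>0$ depends only on $t$.

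Put each point of $D$ into a set $D_0$ independently with probability $1/3$. The probability that some $\gamma$ is represented by no $s$-subset of $D_0$ is at most $|G|(1-3^{-s})^{cq}=o(1)$. By Markov's inequality, $|D_0|\leq|D|/2$ with probability at least $1/3$. So there is a set $D_0$ of size at most $|D|/2$ whose $s$-subsets represent all of $G$.

If $n\leq|D|/2$, take any $n-s$ points of $D\setminus D_0$ and complete them by a suitable $s$-subset of $D_0$. If $n>|D|/2$, apply this to the complement of $T$ in $D$.
\end{IEEEproof}

\subsection{Words of small rank}
\begin{prop}\label{prop:smallrank}
Let $k\geq8t$ and $r\geq7t-2$. If $u$ has rank $a$ with $t<a<3t$, then $d(u)\leq r-t$.
\end{prop}
\begin{IEEEproof}
Let $b$ be an annihilator. We may assume $b(\infty)\neq0$, so that $\deg b=a$. By Lemma \ref{lem:basic}, $\lambda_u$ vanishes on all multiples of $b$ in $V_{r-1}$. Hence $\lambda_u(f)=\tau(\gamma f)$ for some $\gamma\in\cA_b$. This $\gamma$ is a unit, since a nonzero polynomial $b_1$ of degree less than $a$ with $b_1\gamma=0$ would show that the rank is less than $a$.

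Now $r-t\geq2a-1$ and $|D|-(r-t)\geq k+t-1-a\geq2a-1$. By Lemma \ref{lem:products} there is an $(r-t)$-subset $T\subset D$ such that $\gamma h_T$ is a constant in $\cA_b$. As $a>t$, \eqref{eq:tau} gives $\lambda_u(h_TV_{t-1})=0$, and \eqref{eq:criterion} applies.
\end{IEEEproof}

\subsection{Codes of large dimension}
\begin{prop}\label{prop:largek}
Let $k>q/20$ and $r\geq7t-2$. If $u$ has rank at least $3t$, then $d(u)\leq r-t$.
\end{prop}
\begin{IEEEproof}
Put $e=3t-1$. Call a functional $\mu$ on $V_n$ \emph{regular} if the map $V_e\to V_{n-e}^*$, $b\mapsto\mu(b\,\cdot)$, is injective. By Lemma \ref{lem:basic}, $\lambda_u$ is regular.

Suppose $\mu$ is regular and $n\geq2e+1$. For $x\in\F$, consider the functional $\mu((X-x)\,\cdot)$ on $V_{n-1}$. If it is not regular, then some $\mu(b\,\cdot)$ with $b\neq0$ vanishes on $(X-x)V_{n-e-1}$, and so is a nonzero multiple of evaluation at $x$. The image of $V_e$ has dimension $e+1$, while any $e+2$ evaluations are independent on $V_{n-e}$. Hence this happens for at most $e+1$ points $x$. Choosing points one at a time, we obtain $S\subset\F$ with $|S|=r-7t+2$ such that $\mu=\lambda_u(h_S\,\cdot)$ is regular on $V_{7t-3}=V_{2e+t-1}$.

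For $g\in V_{t-1}$ define $\beta_g(y,z)=\mu(gyz)$ on $V_e\times V_e$. The pairing between $V_e$ and $V_{e+t-1}$ given by $\mu$ has rank $3t$. For $g\neq0$, the space $gV_e$ has codimension $t-1$ in $V_{e+t-1}$, so $\beta_g$ has rank at least $2t+1$.

Since $|\F\setminus S|\geq k$, there are disjoint sets $D_1,D_2\subset\F\setminus S$ of size at least $q/50$. Let $\cS_i$ be the set of nonzero scalar multiples of the $h_T$ with $T\subset D_i$ and $|T|=e$. Then $|\cS_i|\geq cq^{e+1}$, where $c>0$ depends only on $t$. Lemma \ref{lem:bilinear}, with $\nu=e+1$ and $\kappa=2t+1$, gives $e$-subsets $T_i\subset D_i$ with $\mu(h_{T_1}h_{T_2}V_{t-1})=0$. Now apply \eqref{eq:criterion} to $S\cup T_1\cup T_2$, which has $r-t$ points.
\end{IEEEproof}

\section{A Sieve for Pairs of Polynomials}\label{sec:sieve}
A pair $P=(h,g)$ of polynomials is a point of the affine plane over $K=\F(X)$. For $x\in\F$ it specializes to the point $P(x)=(h(x),g(x))$ of $\F^2$. The following theorem says that the specializations of a large set of pairs can lie on few lines only for an algebraic reason.

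\begin{thm}\label{thm:sieve}
Let $m\geq1$, $q\geq2^{12}m^4$ and $L=q/(256m^2)$. Let $I\subset\F$ with $|I|\geq3q/4$, and for each $x\in I$ let $\cL_x$ be a set of at most $L$ lines in $\F^2$. Let $\cP\subset V_m\times V_m$ with $|\cP|\geq q^7$, and suppose that $P(x)$ lies on a line of $\cL_x$ for all $P\in\cP$ and $x\in I$. Then there are distinct $P,P'\in\cP$ such that $P(x)$ and $P'(x)$ lie on a common line of $\cL_x$ for at least $q/2$ values $x\in I$.
\end{thm}
\begin{IEEEproof}
Let $U,W$ be the coordinates of the plane. The \emph{plane degree} of $Q\in\F[X,U,W]$ is its total degree in $U,W$. We say that $Q$ vanishes at $P$ if the polynomial $Q(X,P(X))$ is zero.\medskip

\emph{Step 1: a curve through $\cP$.} Put $\delta=\lfloor8L\rfloor$. The polynomials with $X$-degree at most $q/4$ and plane degree at most $\delta$ form a space of dimension
\[ (\lfloor q/4\rfloor+1)(\delta+1)(\delta+2)/2>qL(\delta+1). \]
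Requiring $Q(x,U,W)$ to be divisible by the equation of a given line imposes $\delta+1$ linear conditions. So some nonzero $Q$ in this space has that property for every $x\in I$ and every line of $\cL_x$. For $P\in\cP$, the polynomial $Q(X,P(X))$ has degree at most $q/4+\delta m<q/2$ and is zero on $I$. Hence $Q$ vanishes on $\cP$. As $\delta<q$, some irreducible factor $Q_1$ of $Q$, of positive plane degree, vanishes at $q^6$ or more points of $\cP$.\medskip

\emph{Step 2: a smooth residue class.} Since $\F$ is perfect and $Q_1$ is irreducible, one of $\partial_XQ_1$, $\partial_UQ_1$, $\partial_WQ_1$ is nonzero. By Gauss's lemma, $Q_1$ is irreducible in $K[U,W]$ and does not divide this derivative. By B\'ezout's theorem the two have at most $\delta^2\leq q^2$ common zeros in $K^2$. If $Q_1$, $\partial_UQ_1$ and $\partial_WQ_1$ vanish at $P$, then so does $\partial_XQ_1$, by the chain rule. Therefore at least $q^6/2$ points $P\in\cP$ are zeros of $Q_1$ at which $\partial_UQ_1$ or $\partial_WQ_1$ does not vanish.

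For each such $P$, one of the polynomials $(\partial_UQ_1)(X,P(X))$, $(\partial_WQ_1)(X,P(X))$ is nonzero of degree less than $q$, and so is nonzero at some $x_0\in\F$. There are $q^3$ possibilities for $(x_0,P(x_0))$. Thus we find $(x_0,u_0,w_0)\in\F^3$ and a set $\cP_2\subset\cP$ of at least $q^3/2$ zeros of $Q_1$, all with $P(x_0)=(u_0,w_0)$, such that one of the two derivatives is nonzero at $(x_0,u_0,w_0)$. By symmetry, assume it is $\partial_WQ_1$.

The formal implicit function theorem gives $\Phi\in\F[[X-x_0,U-u_0]]$ with constant term $w_0$ and $Q_1(X,U,\Phi)=0$. By the uniqueness in Hensel's lemma,
\begin{equation}\label{eq:hensel}
 g(X)=\Phi(X,h(X))\quad\text{in }\F[[X-x_0]],\qquad\text{for all }(h,g)\in\cP_2.
\end{equation}

\emph{Step 3: a curve of small degree.} The polynomials with $X$-degree at most $4m^2$ and plane degree at most $4m$ form a space of dimension $(4m^2+1)(8m^2+6m+1)$. There are only $(4m^2+1)(8m^2+1)$ monomials of total degree at most $8m^2$ in $X-x_0$ and $U-u_0$. So for some nonzero $Q_2$ in this space, none of these monomials occurs in $Q_2(X,U,\Phi)$. For $P\in\cP_2$, the polynomial $Q_2(X,P(X))$ has degree at most $8m^2$, and by \eqref{eq:hensel} it is divisible by $(X-x_0)^{8m^2+1}$. Hence $Q_2$ vanishes on $\cP_2$.

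Some irreducible factor $Q_3$ of $Q_2$, of plane degree $d$ with $1\leq d\leq4m$, therefore vanishes on a set $\cP_3\subset\cP_2$ of size $M\geq q^3/(8m)\geq q^2$.\medskip

\emph{Step 4: the curve is a line.} For $x\in I$, the polynomial $Q_3(x,U,W)$ is nonzero, because $X-x$ does not divide $Q_3$. Call a line of $\cL_x$ a \emph{component} if its equation divides $Q_3(x,U,W)$. There are at most $d$ components, and every other line of $\cL_x$ contains at most $d$ zeros of $Q_3(x,U,W)$. Call $x$ \emph{special} if $P(x)$ lies on a component for more than half of the $P\in\cP_3$.

If $x$ is not special, at least $M/2$ points of $\cP_3$ specialize into a set of size at most $dL$. So $P(x)=P'(x)$ for at least $M^2/(4dL)$ ordered pairs $(P,P')\in\cP_3^2$. Two distinct points have the same specialization for at most $m$ values of $x$. The number of triples $(P,P',x)$ with $P(x)=P'(x)$ is thus at most $mM^2+qM\leq2mM^2$. It follows that at most $8mdL\leq q/8$ points of $I$ are not special. In particular, at least $q/2$ are special.

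Suppose $d\geq2$. For $P_i=(h_i,g_i)\in\cP_3$, $i=1,2,3$, let $\Delta\in V_{2m}$ be the determinant with rows $(1,h_i,g_i)$. A line over $K$ contains at most $d$ points of $\cP_3$, since $Q_3$ is irreducible over $K$. So $\Delta=0$ for at most $(d+1)M^2$ ordered triples. Hence the number of quadruples $(P_1,P_2,P_3,x)$ with $\Delta(x)=0$ is at most
\[ 2mM^3+q(d+1)M^2\leq3mM^3. \]
For special $x$, some component contains $P(x)$ for at least $M/(2d)$ points $P\in\cP_3$, which gives at least $M^3/(8d^3)$ such quadruples. So there are at most $24md^3\leq1536m^4<q/2$ special points, a contradiction.

Therefore $d=1$. For special $x$, the equation $Q_3(x,U,W)=0$ then defines a line of $\cL_x$, and this line contains $P(x)$ for every $P\in\cP_3$. Any two distinct points of $\cP_3$ have the required property.
\end{IEEEproof}

\section{Codes of Small Dimension}\label{sec:small}
Put $\theta=\log_2\log_2q$ and
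\[ n=\Big\lceil\frac t2\log_2q+4t\theta\Big\rceil,\qquad m=n+\lceil t\theta\rceil+4t+8,\qquad\Lambda=2560\,m^2. \]
Then $m=(t/2+o(1))\log_2q$, and
\begin{equation}\label{eq:m}
 2m+3t\leq t\log_2q+10t\theta+11t+20.
\end{equation}
Throughout this section we assume
\begin{equation}\label{eq:smallk}
 2m+3t\leq k\leq q/20.
\end{equation}
We say that a word $u$ is \emph{nearly rational} if there are $b\in V_m\setminus\{0\}$ and $N\in V_{k-1+m}$ such that $b(x)u(x)=N(x)$ for at least $q/2$ points $x\in\bP$.

\subsection{Nearly rational words}
\begin{prop}\label{prop:rational}
If $u$ is nearly rational and has rank at least $3t$, then $d(u)\leq r-t$.
\end{prop}
\begin{IEEEproof}
Cancel the greatest common divisor of the binary forms $b$ and $N$. We obtain coprime forms $b\in V_a$ and $N\in V_{k-1+a}$, with $a\leq m$, such that
\[ D=\{x\in\bP: b(x)\neq0,\ b(x)u(x)=N(x)\} \]
has at least $q/2-m$ points. We may assume $\infty\in D$. Then $\deg b=a$, and $E=\bP\setminus D$ lies in $\F$. By coprimality, $N(x)\neq b(x)u(x)$ for every $x\in E$. Also $h_Ebu=h_EN$ on $\bP$, so the assumption on the rank gives $a+|E|\geq3t$.

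Choose $E_0\subset E$ of size $e=\max(0,3t-a)$, and a polynomial $f_0$ equal to $u$ on $E_0$. Put
\[ b'=bh_{E_0},\qquad a'=\deg b'=a+e,\qquad N'=N-bf_0. \]
Then $3t\leq a'\leq m$. The polynomial $N'$ is prime to $b$ and has no root in $E_0$, so it is a unit of $\cA_{b'}$.

By \eqref{eq:smallk} we can choose disjoint subsets $B_0,D_1,D_2$ of $D\setminus\{\infty\}$ with $|B_0|=k+t-e-2a'$ and $|D_i|\geq q/10$. Let
\[ \cS_i=\{h_B^{-1}\in\cA_{b'}: B\subset D_i,\ |B|=a'\}. \]
Distinct monic polynomials of degree $a'$ are distinct modulo $b'$, so $|\cS_i|\geq(q/(10a'))^{a'}$. For $g\in V_{t-1}$ define $\beta_g(y,z)=\tau(gN'h_{B_0}^{-1}yz)$ on $\cA_{b'}$. For $g\neq0$ its rank is $a'-\deg\gcd(g,b')\geq a'-t+1$. The hypothesis of Lemma \ref{lem:bilinear} is therefore satisfied if
\[ q^{(a'-3t+1)/2}\geq(10a')^{a'}. \]
This holds because $a'-3t+1\geq a'/(3t)$ and $q^{1/(6t)}\geq10m$.

By Lemma \ref{lem:bilinear} and \eqref{eq:tau}, there are a set $B\subset D\setminus\{\infty\}$ of size $k+t-e$ and a polynomial $w$ of degree at most $a'-t-1$ with $N'\equiv h_Bw\pmod{b'}$. Write $N'-h_Bw=b'f_1$ and put $f=f_0+h_{E_0}f_1$. Then
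\[ bf=N-h_Bw. \]
The right side has degree at most $k-1+a$, so $f\in V_{k-1}$. On $B$ we have $f=N/b=u$, and on $E_0$ we have $f=f_0=u$. These are $k+t$ agreements.
\end{IEEEproof}

\subsection{Blocked sequences}
Fix $Y\subset\F$ with $|Y|=k-m+n-2t$, and put $A=\F\setminus Y$. By \eqref{eq:smallk}, $2n\leq|Y|\leq k$, so $|A|\geq19q/20$.

\begin{definition}
Let $\eta:Y\to\F$ be a function. A sequence $(x_1,y_1),\dots,(x_{3t},y_{3t})$ in $A\times\F$ is \emph{blocked} by $\eta$ if the $x_i$ are distinct and there is $f\in V_{k-m-1}$ such that $f(x_i)=y_i$ for all $i$, and $f=\eta$ at $k-m-2t$ or more points of $Y$.
\end{definition}

\begin{lem}\label{lem:blocked}
For every $\eta$, the proportion of sequences in $(A\times\F)^{3t}$ that are not blocked by $\eta$ is less than $\Lambda^{-3t}$.
\end{lem}
\begin{IEEEproof}
Fix a $2n$-subset of $Y$, and let $T,T'$ range over its $M=\binom{2n}{n}$ subsets of size $n$. Note that $|Y\setminus T|=k-m-2t$. First fix distinct $x_1,\dots,x_{3t}\in A$, and put
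\[ H_T=\{(f(x_i))_i: f\in V_{k-m-1},\ f=\eta\text{ on }Y\setminus T\}\subset\F^{3t}. \]
Every $y\in H_T$ gives a blocked sequence. The polynomials $f$ here form a coset of $h_{Y\setminus T}V_{2t-1}$, so $H_T$ is an affine subspace of codimension $t$. The linear parts of its equations are the vectors
\[ \big(c_i\,h_T(x_i)g(x_i)\big)_i,\quad g\in V_{t-1},\qquad\text{where}\quad c_i^{-1}=h_Y(x_i)\prod_{j\neq i}(x_i-x_j). \]
Indeed, $\sum_iF(x_i)/\prod_{j\neq i}(x_i-x_j)=0$ for all $F\in V_{3t-2}$.

Call $(T,T')$ \emph{bad} if the $3t\times2t$ matrix of values at the $x_i$ of the polynomials
\begin{equation}\label{eq:polys}
 X^jh_T,\quad X^jh_{T'}\qquad(0\leq j<t)
\end{equation}
has rank less than $2t$. For uniform $y\in\F^{3t}$, each event $y\in H_T$ has probability $q^{-t}$. Two such events are independent if the pair is not bad, and their covariance is at most $q^{-t}$ in any case. By Chebyshev's inequality,
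\begin{equation}\label{eq:cheb}
 \Pr(y\text{ lies in no }H_T)\leq\frac{q^t}{M^2}\,\#\{\text{bad pairs}\}.
\end{equation}

Now let the $x_i$ be independent and uniform in $A$. They fail to be distinct with probability $O(1/q)$. At most $Mtn^{2t-2}$ pairs have $|T\setminus T'|<t$. For any other pair the polynomials \eqref{eq:polys} are linearly independent, since $gh_T=g'h_{T'}$ forces $h_{T\setminus T'}$ to divide $g'$. Reveal the $x_i$ one at a time. While the matrix has rank less than $2t$, some nonzero combination of \eqref{eq:polys} vanishes at all the points revealed. Its degree is less than $2n$, so the next row fails to raise the rank with probability at most $4n/q$. A bad pair requires at least $t+1$ such failures, so the pair is bad with probability at most $2^{3t}(4n/q)^{t+1}$.

Averaging \eqref{eq:cheb}, we find that the proportion of unblocked sequences is at most
\[ \frac{tn^{2t-2}q^t}{M}+O\Big(\frac{n^{t+1}}q\Big). \]
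Since $M\geq4^n/(2n+1)\geq q^t(\log_2q)^{8t}/(2n+1)$, this is $O((\log q)^{-6t-1})$. On the other hand $\Lambda^{3t}=O((\log q)^{6t})$.
\end{IEEEproof}

\subsection{Words far from the code are nearly rational}
\begin{prop}\label{prop:key}
If $d(u)>r-t$, then $u$ is nearly rational.
\end{prop}
\begin{IEEEproof}
Suppose that $d(u)>r-t$ and that $u$ is not nearly rational. Fix $Z\subset Y$ with $|Z|=k-m$. For each $m$-subset $R\subset A$, let $f_R\in V_{k-1}$ be the polynomial equal to $u$ on $R\cup Z$. Define the shortened word and its graph by
\[ v_R(x)=\frac{u(x)-f_R(x)}{h_R(x)}\quad(x\in\F\setminus R),\qquad\Gamma_R=\{(x,v_R(x)):x\in A\setminus R\}. \]

\emph{Step 1: many shortened words coincide on $Y$.} Each $v_R$ is zero on $Z$, so there are at most $q^{n-2t}$ possibilities for its restriction to $Y$. Hence there is $\eta:Y\to\F$ for which the family $\cF=\{R:v_R|_Y=\eta\}$ satisfies
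\begin{equation}\label{eq:fiber}
 |\cF|\geq\binom{|A|}{m}q^{-n+2t}\geq\frac{q^{m-n+2t}}{(2m)^m}\geq q^{6t+8}.
\end{equation}
The last inequality holds because $m\log_2(2m)=(t/2+o(1))\,\theta\log_2q$, so that $(2m)^m\leq q^{t\theta}$.

For $R\in\cF$, no sequence of points of $\Gamma_R$ is blocked by $\eta$. Otherwise some $f\in V_{k-m-1}$ would agree with $v_R$ at $k-m+t$ points outside $R$. Then $f_R+h_Rf\in V_{k-1}$ would agree with $u$ at these points and on $R$, giving $d(u)\leq r-t$.\medskip

\emph{Step 2: a sparse set contains few graphs.} We claim that
\begin{equation}\label{eq:escape}
 \Omega\subset A\times\F,\quad|\Omega|\leq q^2/\Lambda\quad\Longrightarrow\quad\#\{R:\Gamma_R\subset\Omega\}<q^7.
\end{equation}
Put $\Omega_x=\{y:(x,y)\in\Omega\}$ and $L=10q/\Lambda=q/(256m^2)$. At most $q/10$ points $x$ have $|\Omega_x|>L$, so the set $I$ of the other points of $A$ has size at least $3q/4$.

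Let $f_Z\in V_{k-m-1}$ be equal to $u$ on $Z$. Then $f_R=f_Z+h_Zg_R$ with $g_R\in V_{m-1}$. The pairs $P_R=(h_R,g_R)$ are distinct elements of $V_m\times V_m$. For $x\in I$, let $\cL_x$ consist of the lines
\[ yU+h_Z(x)W=u(x)-f_Z(x),\qquad y\in\Omega_x, \]
where we use the single value $y=0$ if $\Omega_x$ is empty. The point $P_R(x)$ lies on the line with parameter $y$ exactly when
\begin{equation}\label{eq:line}
 u(x)-f_R(x)=y\,h_R(x).
\end{equation}
Suppose $\Gamma_R\subset\Omega$. For $x\in I\setminus R$, equation \eqref{eq:line} holds with $y=v_R(x)\in\Omega_x$. For $x\in I\cap R$ it holds for every $y$. So $P_R(x)$ lies on a line of $\cL_x$ for all $x\in I$.

If there were $q^7$ such sets $R$, Theorem \ref{thm:sieve} would give $R\neq R'$ that satisfy \eqref{eq:line} with a common $y$, for at least $q/2$ values of $x$. Eliminating $y$, we get
\[ (h_{R'}-h_R)\,u=h_{R'}f_R-h_Rf_{R'} \]
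at these points. As $h_{R'}-h_R\neq0$, the word $u$ would be nearly rational. This proves \eqref{eq:escape}.\medskip

\emph{Step 3: a blocked sequence on a graph.} For $z_1,\dots,z_i\in A\times\F$, let $\pi(z_1,\dots,z_i)$ be the probability that $(z_1,\dots,z_{3t})$ is not blocked by $\eta$ when the remaining entries are independent and uniform. Let $\cF_i$ be the set of $R\in\cF$ with $z_1,\dots,z_i\in\Gamma_R$. We choose $z_1,z_2,\dots$ successively so that
\begin{equation}\label{eq:induction}
 \pi(z_1,\dots,z_i)<\Lambda^{i-3t}\qquad\text{and}\qquad|\cF_i|\geq|\cF|/(2q^2)^i.
\end{equation}
For $i=0$ this is Lemma \ref{lem:blocked}. Suppose it holds for some $i<3t$, and let
\[ \Omega=\{z\in A\times\F:\pi(z_1,\dots,z_i,z)\geq\Lambda^{i+1-3t}\}. \]
By Markov's inequality, $|\Omega|\leq q^2/\Lambda$. By \eqref{eq:fiber} and \eqref{eq:induction}, $|\cF_i|\geq2q^7$. So \eqref{eq:escape} shows that $\Gamma_R$ has a point outside $\Omega$ for at least half of the $R\in\cF_i$. Some point $z_{i+1}\notin\Omega$ therefore lies on at least $|\cF_i|/(2q^2)$ of these graphs. This gives \eqref{eq:induction} for $i+1$.

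For $i=3t$, the value $\pi(z_1,\dots,z_{3t})$ is $0$ or $1$, and it is less than $1$. So the sequence is blocked. It lies on $\Gamma_R$ for every $R$ in the nonempty set $\cF_{3t}$, which contradicts Step 1.
\end{IEEEproof}

\section{Complete Deep Holes of $PRS(k)$}\label{sec:complete}
\subsubsection*{Proof of Theorem \ref{thm:general}}
The upper bound in \eqref{eq:range} says that $r\geq7t-2$. We take $C_t$ large, and increasing in $t$. Then the range \eqref{eq:range} is empty unless $q$ is large, and by \eqref{eq:m} it implies $k\geq2m+3t$ and $k\geq8t$.

Let $u$ have rank $a>t$. If $a<3t$, then $d(u)\leq r-t$ by Proposition \ref{prop:smallrank}. If $a\geq3t$ and $k>q/20$, the same follows from Proposition \ref{prop:largek}. If $a\geq3t$ and $k\leq q/20$, then \eqref{eq:smallk} holds. In this case $d(u)>r-t$ would make $u$ nearly rational by Proposition \ref{prop:key}, contrary to Proposition \ref{prop:rational}. This proves 1).

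Suppose $d(u)>r-t$. By 1), $u$ has rank $a\leq t$. If an annihilator had $a$ distinct roots, Lemma \ref{lem:basic} would give $d(u)=a\leq r-t$. So the annihilators have fewer than $a$ distinct roots, which forces $a\geq2$. Conversely, let $u$ have rank $a$ with $2\leq a\leq t$, and an annihilator with fewer than $a$ distinct roots. Then $d(u)\geq r+1-a>r-t$ by Lemma \ref{lem:basic}. Part 1), with $a-1$ in place of $t$, gives $d(u)\leq r+1-a$. This proves 2). $\qquad\blacksquare$\medskip

\subsubsection*{Proof of Theorem \ref{thm:main}}
Take $C=C_2$. Theorem \ref{thm:general} with $t=2$ shows that $d(u)\leq r-1=q-k$ for all $u$. It is known that $\rho(PRS(k))\geq q-k$ for $2\leq k\leq q-2$ \cite[\S II-A]{ZWK}, so $\rho(PRS(k))=q-k$. By the same theorem, every deep hole has an annihilator $b\in V_2$ that is irreducible or is a scalar multiple of a square. Up to scalars there are $q(q-1)/2$ forms of the first kind and $q+1$ of the second.

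For each $b$, the functionals vanishing on $bV_{r-3}$ form a space of dimension two, and so give $q+1$ classes. If $b$ has a double root $x$, one of these classes contains the words supported at $x$, which are not deep holes. The number of classes of deep holes is therefore at most
\[ \frac{q(q-1)}2\,(q+1)+(q+1)q=\frac{q(q+1)^2}2. \]
Theorem \ref{thm:ZWK} supplies this many standard classes, so there are no others. $\qquad\blacksquare$

\section{Conclusion}\label{sec:conclusion}
We have shown that all deep holes of $PRS(k)$ are standard for $(2+o(1))\log_2q\leq k\leq q-11$. For each fixed $t$, we have also found all words with error distance greater than $r-t$ when $k\geq(t+o(1))\log_2q$ and $r\geq7t-2$.

The main remaining question is whether Theorem \ref{thm:main} holds for large $q$ and all $k$ above an absolute constant. Such a constant must be at least $4$. To see this, let $q>19683$ be even and $k=3$, so that the covering radius is $q-3$ by \cite{CH}. Let $u(x)=x^{q/2}$ on $\F$ and $u(\infty)=0$. Writing $x=s^2$, the agreements with $f\in V_2$ in $\F$ correspond to the roots of $f(s^2)+s$. There are at most four, and at most two if $f(\infty)=0$. So $u$ is a deep hole. If its rank were at most $2$, we would have $s\,b(s^2)=N(s^2)$ on $\F$, with $0\neq b\in V_2$ and $N\in V_4$. This would be an identity of polynomials, which is impossible because one side has only odd powers of $s$ and the other only even powers. Standard words have rank $2$, so $u$ is not standard.

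The leading term $t\log_2q$ is the limit of our argument. Lemma \ref{lem:blocked} covers most of $\F^{3t}$ by fewer than $2^k$ affine subspaces of codimension $t$, and this cannot be done once $2^k$ is much smaller than $q^t$. A different idea will be needed for dimensions below $2\log_2q$.

\end{document}
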